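\documentclass[10pt]{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\mult{mult}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sH}{\mathscr H}
\newcommand{\fC}{\mathfrak C}

\title{The index of $K$-trivial surface pairs over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the index conjecture in dimension two over arbitrary fields. For every DCC set $I\subset[0,1]\cap\QQ$ there is an integer $N>0$ such that
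\[
N(K_X+\Delta)\sim0
\]
for all projective semi-log canonical surface pairs with coefficients in $I$ and $K_X+\Delta\equiv0$. This integer depends neither on the field nor on its characteristic $p$.

For regular, geometrically non-normal surfaces with $K_X\equiv0$, we determine the possible orders of $K_X$. If the Albanese morphism is nontrivial, they are $1,2,3,4$ for $p=2$ and $1,2,3$ for $p=3$. If it is trivial, then $pK_X\sim0$. In characteristic two this replaces the bound $4$ of Chen, Wang and Zhang by the optimal bound $2$.
\end{abstract}

\tableofcontents

\section{Introduction}
A projective pair $(X,\Delta)$ is \emph{$K$-trivial} if $K_X+\Delta\equiv0$. Its \emph{index} is the least $m>0$ with $m(K_X+\Delta)\sim0$. For semi-log canonical (slc) surface pairs, such an $m$ exists over every field by the abundance theorems of Tanaka \cite{Tan20} and Posva \cite{Pos23}. Two problems remain:
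\begin{itemize}
\item (Boundedness) Is the index bounded in terms of the coefficients alone?
\item (Exact values) Which indices occur when $X$ is regular and $\Delta=0$?
\end{itemize}

The first is the two-dimensional case of Shokurov's index conjecture. In characteristic zero it is known for slc surface pairs with DCC coefficients \cite{PS09,Xu19,JL21}, and a proof in all dimensions has been announced in \cite{OAI}. Bernasconi, Witaszek and Xu state the conjecture with a bound independent of the ground field \cite[Conjecture~1.1]{BWX}. They obtain the bound $66$ for klt surface pairs with standard coefficients over perfect fields of characteristic $p>42$, and they ask whether any bound exists in the slc case.

Over imperfect fields one cannot expect an argument through bounded families, as in Alexeev's work \cite{Ale94}, because even regular del Pezzo surfaces are unbounded \cite{Tan26}. Waldron proved a global ACC theorem for surfaces over imperfect fields of characteristic $p>5$ \cite{Wal23}. The closest result to ours is the following theorem of Chen, Wang and Zhang \cite[Theorem~1.1]{CWZ}. Let $X$ be a regular projective surface over a field $k$ of characteristic $p>0$, with $H^0(X,\cO_X)=k$ and $K_X\equiv0$.
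\begin{itemize}
\item[(A)] For geometrically normal $X$, the order of $K_X$ divides $12$.
\item[(B)] For geometrically non-normal $X$ with nontrivial Albanese morphism, $p$ is $2$ or $3$, and the order divides $12$ or $6$, respectively.
\item[(C)] For geometrically non-normal $X$ with trivial Albanese morphism, the order divides $4$, $3$, $5$ or $1$ according as $p=2$, $p=3$, $p=5$ or $p\ge7$.
\end{itemize}
In particular $60K_X\sim0$. Our main result removes regularity and normality and allows a boundary.

\begin{theorem}[Proposition~\ref{prop:lc} and Section~\ref{sec:slc}]\label{thm:index}
Let $I\subset[0,1]\cap\QQ$ satisfy the descending chain condition. There is an integer $N=N(I)>0$ with the following property. If $(X,\Delta)$ is a projective slc surface pair over an arbitrary field, the coefficients of $\Delta$ lie in $I$, and $K_X+\Delta\equiv0$, then
\[
N(K_X+\Delta)\sim0.
\]
\end{theorem}

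This proves \cite[Conjecture~1.1]{BWX} in dimension two and answers the question above. The proof does not compute $N(I)$. For log canonical (lc) pairs of given Cartier index, however, the bound is explicit.

\begin{theorem}[Proposition~\ref{prop:torsion}]\label{thm:cartier}
Let $(X,\Delta)$ be a $K$-trivial lc surface pair over a field of positive characteristic, and let $r(K_X+\Delta)$ be Cartier. Then the index is at most $32r^3$. If $r=1$, then $60(K_X+\Delta)\sim0$.
\end{theorem}

We turn to the second problem. In Case (A) the order of $K_X$ is $1$ or the index of a smooth surface \cite[\S3]{CWZ}, so it is governed by the classification of Bombieri and Mumford \cite{BM}. We settle the other two cases.

\begin{theorem}[Propositions~\ref{prop:B} and~\ref{prop:C}; Section~\ref{sec:examples}]\label{thm:orders}
For $p\le5$, the orders of $K_X$ that occur in Cases \textup{(B)} and \textup{(C)} are exactly the following.
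\[
\begin{array}{c|ccc}
 & p=2 & p=3 & p=5\\ \hline
\textup{(B)} & 1,2,3,4 & 1,2,3 & \textup{none}\\
\textup{(C)} & 1,2 & 1,3 & 1,5
\end{array}
\]
Moreover, in Case \textup{(C)} with $p=2$, every numerically trivial line bundle $L$ satisfies $2L\sim0$.
\end{theorem}

Compared with \cite{CWZ}, this excludes the orders $6$ and $12$ in Case (B) and the order $4$ in Case (C).

\subsection*{Strategy of the proof}
In the lc case we use the theorem of \cite{CWZ} for canonical surfaces without boundary. Every other pair is crepant birational to a regular Mori fiber space with controlled boundary. These models need not form a bounded family, but the intersection numbers that matter are bounded after a normalization. We then take limits of coefficients, in the manner of the ACC arguments of Shokurov and Alexeev. A local comparison of log discrepancies and the negativity lemma bound the Cartier index. A separate argument bounds the remaining torsion (Section~\ref{sec:lc}).

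In the slc case we glue pluricanonical forms by residues and $\PP^1$-links, following Fujino \cite{Fuj00}, Koll\'ar \cite{Kol13} and Posva \cite{Pos23}. The additional difficulty is that the components and the double curves have different fields of constants. We show that a bounded power carries the constants of a double curve into those of the component (Section~\ref{sec:slc}).

In Case (B) we start from the quotient structure found in \cite{CWZ}, and show that an order divisible by $6$ forces $X$ to be smooth (Section~\ref{sec:B}). In Case (C) we run the same minimal model program as \cite{CWZ}. An inseparable double cover of its output is either dominated by the Frobenius of $X$, or gives a lower bound for the anticanonical divisor. We exploit this alternative in Section~\ref{sec:C}. In the del Pezzo case the covers come from the failure of Kodaira vanishing, as in \cite{Eke88,Mad16,CWZ,Tan26}. Our use of Jacobson's correspondence is modeled on the characteristic three argument in \cite[Proposition~5.4]{CWZ}.

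\section{Preliminary}
\subsection{Notation and conventions}
\begin{itemize}
\item Except in Section~\ref{sec:examples}, $k$ is separably closed of characteristic $p>0$. This is no loss of generality. Theorem~\ref{thm:index} is known in characteristic zero, our hypotheses are stable under separable algebraic extensions, and the index is unchanged by them.
\item Finite extensions of $k$ are purely inseparable, so we view them as subfields of $\bar k$. For a projective variety $V$, put $k_V=H^0(V,\cO_V)$ and $d_V=[k_V:k]$.
\item Degrees and intersection numbers are taken over the ground field. The degree of a line bundle on an integral curve $C$ is a multiple of $d_C$. We write $C^\nu$ for the normalization and $p_a(C)=\dim_{k_C}H^1(C,\cO_C)$.
\item We write $a(P,Z,B)$ for the log discrepancy. Crepant birational pairs have the same index. We freely use the minimal model program (MMP) for surfaces over a field, including the negativity lemma, the base point free theorem and dlt modifications \cite{Tan18}.
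\end{itemize}

\subsection{Inseparable base change}
Let $V$ be a normal projective variety with $k_V=k$. Let $V_n$ and $V_\infty$ be the normalizations of $(V\times_kk^{1/p^n})_{\rm red}$ and $(V\times_k\bar k)_{\rm red}$. The morphism $\psi\colon V_\infty\to V$ is a universal homeomorphism. Let $\ell=\ell(V)$ be the least $n$ such that $V_n$ is geometrically normal. By \cite[Theorem~2.5]{Tan24}, there are nonzero effective integral divisors $C_i$ with
\begin{equation}\label{eq:bc}
\psi^*K_V\sim K_{V_\infty}+(p-1)(C_1+\dots+C_\ell).
\end{equation}
The kernel of $\psi^*\colon\Pic V\to\Pic V_\infty$ is killed by $p^\ell$. Indeed, $\Pic V_\ell$ injects into $\Pic V_\infty$, and the $\ell$-th Frobenius of $V$ factors through $V_\ell$.

The \emph{geometric genus} of a regular projective curve $C$ is the genus of $C_\infty$, formed over $k_C$. Riemann--Roch and \eqref{eq:bc} give the following.

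\begin{lemma}\label{lem:curves}
Let $M$ be a line bundle of degree zero on a regular projective curve $C$. If $\deg K_C<0$, then $M\sim0$. If $\deg K_C=0$, then $K_C\sim0$, and either $C$ is smooth over $k_C$, or $C$ has geometric genus zero and $12M\sim0$.
\end{lemma}

For any variety $V$, let $e(V)$ be the length of the Artin local ring $K(V)\otimes_k\bar k$. By flatness, $e(V)\le e(V')$ if $V'$ dominates $V$, and $e(V')\le m\,e(V)$ if $V'\to V$ is finite of degree $m$.

On a regular projective surface $Z$ with $k_Z=k$, intersection numbers are $e(Z)$ times those on $Z_\infty$. Hence they are divisible by $e(Z)$. Blowing up shows that the same holds for the degrees of closed points.

\subsection{Del Pezzo surfaces and Mori fiber spaces}
\begin{theorem}\label{thm:known}
Let $Z$ be a regular projective surface with $k_Z=k$.
\begin{enumerate}
\item[\textup{(1)}] If $g\colon Z\to T$ is a Mori fiber space over a curve, each fiber $F_t$ is an integral conic over $\kappa(t)$ \textup{\cite[Proposition~2.18]{BT22}}.
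\item[\textup{(2)}] Numerically trivial line bundles descend along every $K_Z$-negative extremal contraction \textup{\cite[Theorem~4.4]{Tan18}}.
\item[\textup{(3)}] If $-K_Z$ is nef and big, then $12L\sim0$ for every numerically trivial line bundle $L$, and the anticanonical model $Z'$ satisfies $p^{\ell(Z')}\le4$ \textup{\cite[Theorems~4.1 and~3.7]{BT22}}.
\item[\textup{(4)}] If $-K_Z$ is ample, then $K_Z^2\le9e(Z)$ \textup{\cite[Corollary~4.8]{Tan24}}.
\end{enumerate}
\end{theorem}

In (1), a non-smooth fiber is a diagonal conic in characteristic two. If it is not regular, it can be written as $ax^2+by^2=0$. Its singular point is then $\kappa(t)$-rational and is resolved by one blow-up. We write $F$ for the numerical class $F_t/\deg t$, so that $D\cdot F$ is the degree of $D$ over $T$.

\begin{lemma}\label{lem:volume}
If $Z$ is a regular Mori fiber space with $k_Z=k$ and $-K_Z$ nef and big, then $K_Z^2\le9e(Z)$.
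\end{lemma}
\begin{proof}
We may assume that $-K_Z$ is not ample. Then the base $T$ is a curve, and there is a curve $\Gamma$ with $K_Z\cdot\Gamma=0$ and $\Gamma^2=-2d_\Gamma$. Put $m=\Gamma\cdot F$. Intersecting with $F$ and $\Gamma$ gives $-K_Z\equiv\frac2m\Gamma+\frac{4d_\Gamma}{m^2}F$, so $K_Z^2=8d_\Gamma/m^2$. Finally, $d_\Gamma\le e(\Gamma)\le m\,e(T)\le m\,e(Z)$.
\end{proof}

\subsection{Differentials}\label{sec:diff}
This subsection is used only in Sections~\ref{sec:B} and~\ref{sec:C}. There we may assume that $k$ is $F$-finite, by descending to a finitely generated field and taking its separable closure.

Let $\Omega_V$ be the sheaf of absolute differentials of a normal variety $V$. On the regular locus it is locally free with determinant $\omega_V$. A field $K(V)^p\subset K_0\subset K(V)$ defines a normal quotient $\pi\colon V\to U$. Let $\sH$ be the reflexive hull of the image of $\Omega_V$ in $\Omega_{K(V)/K_0}$. The canonical bundle formula for quotients by foliations (see \cite[\S2]{PW22}) reads
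\begin{equation}\label{eq:fol}
\pi^*K_U\sim K_V+(p-1)c_1(\sH).
\end{equation}
Note that $du=0$ in $\Omega_{K(V)/K_0}$ if and only if $u\in K_0$. We need two cases.

First let $V$ be projective with $k_V=k$, and consider $V_1\to V$. We denote the resulting sheaf on $V_1$ by $\sH_V$ and put $\fC_V=c_1(\sH_V)$. We have $k_{V_1}=k^{1/p}$. The global sections $da$ with $a\in k^{1/p}$ span $\sH_V$ generically, and $da\ne0$ for $a\notin k$. Their top exterior products are sections of $\cO(\fC_V)$. By \cite{JW21} (see \cite[\S2.7]{CWZ}), $\fC_V\not\sim0$ if $V$ is geometrically non-normal. If $V$ is geometrically non-reduced, two of these sections have a nonconstant ratio. As in \cite[Lemma~2.11]{CWZ}, wedging with suitable $da$ shows:
\begin{equation}\label{eq:wedge}
\text{a nonzero map }\cO_{V_1}(D)\to\sH_V\text{ gives }\fC_V\sim D+E\text{ with }E\ge0.
\end{equation}

Next let $p=2$ and $u\in K(V)\setminus K(V)^2$. Let $N_u$ be the divisor of zeros and poles of the rational section $du$ of $\Omega_V$. Let $\pi\colon V'\to V$ be the normalization in $K(V)(\sqrt u)$. Apply \eqref{eq:fol} to $K_0=K(V')^2$, for which $c_1(\sH)=K_V-N_u$, and pull back to $V'$. We obtain
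\begin{equation}\label{eq:double}
2K_{V'}\sim\pi^*(2K_V-N_u).
\end{equation}

\section{The log canonical case}\label{sec:lc}
Fix a DCC set $I\subset[0,1]\cap\QQ$. Let $\delta_0$ be the least positive element of $I\cup\{1/3\}$, and put $\delta=2^{-9}\delta_0$. In this section $(X,\Delta)$ is a $K$-trivial lc surface pair with coefficients in $I$ and $k_X=k$.

If $X$ is canonical and $\Delta=0$, then $60K_X\sim0$ and the index is at most $12$, by the theorem of \cite{CWZ} applied to the minimal resolution. We exclude this case from now on.

\subsection{Good models}
\begin{lemma}\label{lem:model}
The pair $(X,\Delta)$ is crepant birational to a pair $(Z,B)$ with $B\ge0$, where $g\colon Z\to T$ is a regular Mori fiber space and the horizontal part $B_h$ of $B$ satisfies:
\begin{enumerate}
\item[\textup{(a)}] its nonzero coefficients are at least $\delta$;
\item[\textup{(b)}] if $T$ is a curve, then $\mult_zB_h\le1$ at every closed point $z$.
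\end{enumerate}
Here $B_h=B$ if $T$ is a point. We call $(Z,B)$ a \emph{good model}.
\end{lemma}
\begin{proof}
Let $(Y,B_Y)$ be the crepant pullback to the minimal resolution, so that $B_Y>0$. Let $E$ be an exceptional curve with $K_Y\cdot E>0$. Then
\[
-E^2\le K_Y\cdot E+2d_E\le3K_Y\cdot E.
\]
Since $(K_Y+B_Y)\cdot E=0$, the coefficient of $E$ in $B_Y$ is at least $1/3$. Contract the other exceptional curves by passing to the canonical model of $Y$ over $X$, and then run a $K$-MMP. We reach a Mori fiber space $Z'$ with canonical singularities whose boundary has coefficients at least $\delta_0$.

Let $\widetilde Z$ be the minimal resolution of $Z'$. Its crepant boundary is effective. Run a $K$-MMP on $\widetilde Z$ over the base of $Z'$, and call the result $g\colon Z\to T$. If the base of $Z'$ is a curve, (a) is clear.

Otherwise $-K_{\widetilde Z}$ and $-K_Z$ are nef and big. With $e=e(Z)$, we have $K_{\widetilde Z}^2\ge e$ and $K_Z^2\le9e$, and each contraction raises $K^2$ by at least $e$. Thus $\rho(\widetilde Z)\le10$, and $\widetilde Z\to Z'$ has at most nine exceptional curves. Such a curve $E$ has $E^2=-2d_E$ and is orthogonal to the boundary. Its coefficient is therefore at least half that of any other curve meeting it. If this coefficient is positive, a path of exceptional curves joins $E$ to the strict transform of the boundary of $Z'$. This proves (a).

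Now suppose that $T$ is a curve and that $m=\mult_zB_h>1$ for some $z\in F_t$. The inequality
\[
2\deg t=B_h\cdot F_t\ge m\cdot\mult_zF_t\cdot\deg z
\]
shows that $z$ is a regular $\kappa(t)$-rational point of $F_t$. Blow up $z$ and contract the strict transform of $F_t$, which is a $(-1)$-curve. We get another regular Mori fiber space with a crepant boundary, in which the coefficient of the fiber over $t$ has increased by $m-1$. These increments have bounded denominators and the coefficient stays at most one, so the process stops. Only finitely many fibers are involved, and (b) follows.
\end{proof}

Let $(Z,B)$ be a good model. Write $B=\sum b_jD_j$ with $b_j>0$, and put $e=e(Z)$. We distinguish two types.

\smallskip\noindent\textbf{Type I: every horizontal $D_j$ has $D_j^2>0$.}
This includes the case where $T$ is a point. All $D_j$ are nef, $-K_Z\equiv B$ is nef and big, and $-K_Z\cdot D_j>0$ for all $j$. Intersecting $K_Z+B$ with $-K_Z/e$ gives
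\begin{equation}\label{eq:I}
\sum_jb_jx_j=s,\qquad x_j=-K_Z\cdot D_j/e,\quad s=K_Z^2/e.
\end{equation}

\noindent\textbf{Type II: some horizontal component $\Gamma=D_1$ has $\Gamma^2\le0$.}
Intersecting $K_Z+B$ with $\Gamma/d_\Gamma$ gives
\begin{equation}\label{eq:II}
(1-b_1)x_1+\sum_{j>1}b_jx_j=s,\qquad x_j=|D_j\cdot\Gamma|/d_\Gamma,\quad s=2-2p_a(\Gamma).
\end{equation}

In both types the $x_j$ and $s$ are nonnegative integers, $s\le9$, and $x_j\ge1$ for vertical $D_j$. So the vertical coefficients have sum at most $9$. There are at most $9/\delta$ horizontal components, by \eqref{eq:I} if $T$ is a point and by $B\cdot F=2$ otherwise.

A \emph{chain} over $Z=Z^{(0)}$ is a sequence of closed points $z_i\in Z^{(i)}$, $0\le i\le w$, where $Z^{(i+1)}$ is the blow-up of $z_i$, with exceptional curve $E_i$, and $z_{i+1}\in E_i$. Every exceptional prime divisor over $Z$ is the last curve $E_w$ of a chain. We write $\mult_{z_i}$ for the multiplicity of a strict transform. It is non-increasing in $i$.

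\begin{lemma}\label{lem:H}
There is an integer $c=c(\delta)$ such that every good model satisfies:
\begin{itemize}
\item[$(H_c)$] the divisor $D=\sum D_j$ has multiplicity at most $c$ at every point, and each chain has at most $c$ points with $\mult_{z_i}B>1$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a model of type I with all $b_j\ge1/\lambda$. Take a chain, put $\mu_i=\mult_{z_i}D$, and let $\widetilde D=\sum\widetilde D_j$ be the final strict transform. Since $d_{\widetilde D_j}$ divides $-K_Z\cdot D_j>0$, we have
\[
(K_Z+D)\cdot D-\sum_i\mu_i(\mu_i-1)\deg z_i=-2\chi(\cO_{\widetilde D})\ge-2\sum_jd_{\widetilde D_j}\ge2K_Z\cdot D.
\]
As $D\le\lambda B$, it follows that
\begin{equation}\label{eq:genus}
\sum_i\mu_i(\mu_i-1)\deg z_i\le(D-K_Z)\cdot D\le9\lambda(\lambda+1)e.
\end{equation}
Here $\deg z_i\ge e$, and $\mult_{z_i}B>1$ implies $\mu_i\ge2$. Taking $\lambda=1/\delta$ proves the lemma when $T$ is a point.

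If $T$ is a curve, then $\mult_zD\le2+1/\delta$ by Lemma~\ref{lem:model}. The strict transform of the fiber through $z_0$ is regular at $z_i$ for $i\ge1$. By (b), such a point with $\mult_{z_i}B>1$ lies on the strict transforms of both this fiber and $\Supp B_h$. There are at most $\Supp B_h\cdot F\le2/\delta$ such points.
\end{proof}

\subsection{Torsion}
The next proposition implies Theorem~\ref{thm:cartier}, because $rB$ is integral when $r(K_X+\Delta)$ is Cartier.

\begin{proposition}\label{prop:torsion}
Let $(Z,B)$ be a good model with $rB$ integral. Then $L=r(K_Z+B)$ has order at most $32r^2$. If $r=1$, then $12L\sim0$.
\end{proposition}
\begin{proof}
In type I we have $12L\sim0$ by Theorem~\ref{thm:known}. In type II, $L$ is pulled back from $T$, and $\Gamma\cdot F\le2r$. If $nL$ is trivial on $\Gamma^\nu$, taking norms gives $n(\Gamma\cdot F)L\sim0$.

If $\deg K_{\Gamma^\nu}<0$, we can take $n=1$. Otherwise \eqref{eq:II} shows that $\Gamma$ is regular of arithmetic genus one, that it is disjoint from the other components of $B$, and that $(1-b_1)\Gamma^2=0$. If $b_1=1$, then $L|_\Gamma\sim rK_\Gamma\sim0$. This settles the case $r=1$.

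If $\Gamma$ is not smooth over $k_\Gamma$, we take $n=12$ by Lemma~\ref{lem:curves}. If it is smooth and $T_\infty\simeq\PP^1$, then $L$ is trivial on $\Gamma_\infty$, hence on $\Gamma$. We may therefore assume that $\Gamma^2=0$ and that $T$ has positive geometric genus.

\smallskip\noindent\textbf{Step 1: The surface $W=Z_\infty$.}
Since $\psi\colon W\to Z$ is a universal homeomorphism, $W$ is $\QQ$-factorial of Picard number two. Write \eqref{eq:bc} as $\psi^*K_Z\sim K_W+G$, and put $\Theta=G+\psi^*B$. Let $h\colon W\to E$ be the Stein factorization of $W\to T_\infty$. The curve $E$ has positive genus. As $K_W+\Theta\equiv0$, the generic fiber of $h$ is a regular conic, hence is $\PP^1$ by Tsen's theorem. So $\Theta$ has degree two over $E$.

The curve $C\subset W$ over $\Gamma$ is nef with $C^2=0$, and
\[
0\le\deg K_{C^\nu}\le(K_W+C)\cdot C=-\Theta\cdot C\le0.
\]
By the Hodge index theorem, every component $C_j$ of $\Theta$ is numerically proportional to $C$. Thus the $C_j$ are horizontal and disjoint, and $K_W^2=K_W\cdot C_j=C_j^2=0$. The different on $C_j^\nu$ must vanish. By \cite[Proposition~2.35]{Kol13}, $C_j$ is a smooth curve of genus one in the smooth locus of $W$. In particular $G$ and $K_W$ are Cartier.

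The minimal resolution $\widetilde W$ is birationally ruled over $E$, so the first direct image of $\cO_{\widetilde W}$ on $E$ vanishes. Hence the singularities of $W$ are rational. Being Gorenstein, they are Du Val, and
\[
0=K_{\widetilde W}^2=8(1-g(E))-(\rho(\widetilde W)-2).
\]
So $E$ is elliptic and $W=\widetilde W$ is a $\PP^1$-bundle over it. Also, $G$ is horizontal of degree at most one, so $p^{\ell(Z)}\le2$. It now suffices to bound the order of $\psi^*L\sim r(K_W+\Theta)$ by $16r^2$. Write $\psi^*L=h^*L_E$.

\smallskip\noindent\textbf{Step 2: The order of $L_E$.}
Let $D=\Supp\Theta$, of degree $m\le2r$ over $E$. The divisor $A=K_W+D$ is trivial on $D$.

Suppose that $m\ge3$. We use the pairing $\langle M,M'\rangle=h_*(M\cdot M')\in\Pic E$. On a $\PP^1$-bundle over an elliptic curve, $\langle K_W,K_W\rangle=0$. Put $\nu=\langle K_W,D\rangle$. Then $\langle D,D\rangle=-\nu$, since $\langle A,D\rangle=0$. The divisor $mK_W+2D$ comes from $E$, so its self-pairing $4(m-1)\nu$ is zero. Moreover,
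\[
(m-2)L_E=\langle\psi^*L,A\rangle=r\langle K_W,A\rangle=r\nu.
\]
Hence $4(m-1)(m-2)L_E\sim0$.

Suppose that $m\le2$. If $\Theta=D$, then $L_E$ is trivial on $D$, so $2L_E\sim0$. Otherwise some component $C'$ of $\Theta$ has coefficient greater than one. It is a section, and it lies over a component $\Gamma'$ of $B$. Write $\psi^*\Gamma'=\alpha C'$, and let $\gamma\le1$ be the coefficient of $C'$ in $G$. Then $1\le\alpha+\gamma-1\le2r$.

The curve $\Gamma'$ is numerically proportional to $\Gamma$, so it has arithmetic genus one and $(K_Z+\Gamma')|_{\Gamma'}\sim0$. Pulling back to $C'$ gives $(\alpha+\gamma-1)C'|_{C'}\sim0$. Since $\psi^*L|_{C'}$ is an integral multiple of $C'|_{C'}$, the order of $L_E$ is at most $2r$.
\end{proof}

\subsection{Comparison of log discrepancies}
\begin{lemma}\label{lem:local}
Fix positive integers $c,n$, a vector $b^*\in[0,1]^n$, and a set $J\subset[0,1]$ satisfying the ascending chain condition. There is $\eta>0$ with the following property.

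Let $D_1,\dots,D_n$ be distinct prime divisors on a regular surface $Z$, some of which may be replaced by zero. Let $b\in[0,1]^n$ satisfy $\|b-b^*\|_\infty<\eta$. Put $B=\sum b_jD_j$ and $B^*=\sum b_j^*D_j$. Assume that $(Z,B)$ is lc and satisfies $(H_c)$. Then every prime divisor $P$ over $Z$ with $a(P,Z,B)\in J$ satisfies
\[
a(P,Z,B^*)\le a(P,Z,B).
\]
\end{lemma}
\begin{proof}
Consider the affine function $a_P(y)=a(P,Z,\sum y_jD_j)$ on $\mathbb R^n$. Let $\Lambda$ be the finite set of affine functions whose coefficients are integers bounded by a sufficiently large constant depending on $c$. We claim that
\begin{equation}\label{eq:decomp}
a_P=\sum_{\lambda\in\Lambda,\ \lambda(b)\ge0}n_\lambda\lambda\qquad\text{with }n_\lambda\in\mathbb Z_{\ge0}.
\end{equation}
If $P$ lies on $Z$, or if $P=E_w$ for a chain with $w\le c^2+c$, then $a_P$ itself lies in $\Lambda$ and is nonnegative at $b$. So assume $w>c^2+c$.

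Put $\mu_i=\mult_{z_i}\sum D_j$. Call $i$ \emph{bad} if $\mu_i>0$ and $z_i$ lies on the strict transform of some $E_l$ with $l<i-1$. In that case $z_{l+1},\dots,z_i$ all lie on the strict transforms of $E_l$, so $\mu_l\ge\mu_{l+1}+\dots+\mu_i$. Thus $\mu_l>\mu_{l+1}$ and $i-l\le c$. It follows that at most $c^2$ indices are bad. Choose an index $i$ that is not bad, with $c+1\le i\le c^2+c+1$. Put $Z'=Z^{(i)}$ and $E=E_{i-1}$. The center of $P$ on $Z'$ is $z_i$.

If $z_i$ lies on a second exceptional curve $E'$, then $\mu_i=0$ and
\[
a_P=\ord_P(E)\,a_E+\ord_P(E')\,a_{E'}+a(P,Z',E+E')\cdot1.
\]
This has the form \eqref{eq:decomp}.

Otherwise put $m_j=\mult_{z_{i-1}}D_j$ and $\alpha=a(P,Z',E)\in\mathbb Z_{\ge0}$, and let $D_j'$ be the strict transform of $D_j$. The coefficient of $z_i$ in $D_j'|_E$ is at most $m_j$. If $m_j>0$, inversion of adjunction \cite[Theorem~5.1]{Tan18} shows that $(Z',E+D_j'/m_j)$ is lc at $z_i$. Hence $\ord_PD_j'\le m_j\alpha$ for all $j$. We have
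\[
a_P(y)=\ord_P(E)\,a_E(y)+\alpha\Bigl(1-\sum_jm_jy_j\Bigr)+\sum_j(m_j\alpha-\ord_PD_j')\,y_j.
\]
Since $i-1\ge c$, condition $(H_c)$ gives $\sum m_jb_j\le1$. This proves \eqref{eq:decomp}.

Let $\Lambda^+=\{\lambda\in\Lambda:\lambda(b^*)>0\}$. The numbers $\lambda(b^*)$ with $\lambda\in\Lambda^+$ generate a monoid that has only finitely many elements $v$ in $(0,2]$. By the ascending chain condition, there is $0<\varepsilon\le1/2$ such that $J\cap[(1-\varepsilon)v,v)$ is empty for each of them. Choose $\eta$ so that $\lambda(b)\ge(1-\varepsilon)\lambda(b^*)$ for all $\lambda\in\Lambda^+$. For $v=\sum_{\lambda\in\Lambda^+}n_\lambda\lambda(b^*)$, equation \eqref{eq:decomp} gives
\[
a_P(b^*)\le v,\qquad(1-\varepsilon)v\le a_P(b)\le1.
\]
Hence $v\le2$, and $a_P(b)\in J$ forces $a_P(b)\ge v$.
\end{proof}

\subsection{Boundedness of the index}
\begin{proposition}\label{prop:lc}
Theorem~\ref{thm:index} holds for lc pairs.
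\end{proposition}
\begin{proof}
Otherwise there are pairs $(X_i,\Delta_i)$, over varying fields, with $i!\,(K_{X_i}+\Delta_i)\not\sim0$. Choose good models $(Z_i,B_i)\to T_i$. We pass to subsequences freely.

We may assume that $\dim T_i$, the type, the integer $s$, and the number $n$ of horizontal components are constant. We may also assume that the vector of horizontal coefficients converges to some $h^*\in[\delta,1]^n$. List the vertical coefficients as $\beta_{i1}\ge\beta_{i2}\ge\cdots$, continuing with zeros. Then $\beta_{il}\le9/l$.

Put $J=\{1-b:b\in I\cup\{0\}\}$, and let $c$ be as in Lemma~\ref{lem:H}. Let $\eta_0$ be given by Lemma~\ref{lem:local} for the vector $(h^*,0)$, and fix an integer $q>9/\eta_0$. We may assume that $\beta_{il}\to\beta_l^*$ for $l\le q$. Put $\beta_l^*=0$ for $l>q$. Let $B_i^*$ be obtained from $B_i$ by replacing its coefficients with $h^*$ and the $\beta_l^*$.

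Let $P$ be a prime divisor on $X_i$, so that $a(P,Z_i,B_i)\in J$. Its center on $Z_i$ lies in at most one vertical component. If this is the $l$-th one with $l\le q$, we apply Lemma~\ref{lem:local} to $(h^*,\beta_l^*)$. In all other cases we apply it to $(h^*,0)$, using $\beta_{il}<\eta_0$ for $l>q$. Only finitely many vectors occur. Hence, for all large $i$,
\begin{equation}\label{eq:compare}
a(P,Z_i,B_i^*)\le a(P,Z_i,B_i)\qquad\text{for every prime divisor $P$ on }X_i.
\end{equation}

Next we show that $-(K_{Z_i}+B_i^*)$ is nef. The left side of \eqref{eq:I} or \eqref{eq:II} is a sum of terms $x_j\lambda_j$, where $\lambda_j\ge0$ is $b_j$ or $1-b_1$. Let $\lambda_j^*$ be the corresponding value for $B_i^*$. For the finitely many $j$ with $\lambda_j^*>0$, the integer $x_j$ is bounded, so we may assume that it is constant. In the limit we get $\sum x_j\lambda_j^*\le s$. Thus $K_{Z_i}+B_i^*$ has nonpositive intersection with $-K_{Z_i}$ in type I, and with $\Gamma$ in type II.

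If $T_i$ is a point, this suffices. If $T_i$ is a curve, we may assume that the degrees over $T_i$ of the horizontal components are constant. Then $(K_{Z_i}+B_i^*)\cdot F=0$. So $K_{Z_i}+B_i^*$ is numerically a multiple of $F$, and this multiple is nonpositive.

Let $R$ be the pullback of $B_i^*-B_i$ to a common resolution of $Z_i$ and $X_i$. Then $-R$ is nef, and by \eqref{eq:compare} the pushforward of $R$ to $X_i$ is effective. The negativity lemma gives $R\ge0$, and hence $R=0$. Therefore $B_i=B_i^*$ for large $i$.

The coefficients of these $B_i$ are rational and lie in a fixed finite set. So $rB_i$ is integral for a fixed $r$, which contradicts Proposition~\ref{prop:torsion}.
\end{proof}

\section{The semi-log canonical case}\label{sec:slc}
We enlarge $I$ so that $1\in I$, and fix an even integer $N$ as in Proposition~\ref{prop:lc}.

\subsection{Auxiliary results}
The \emph{exponent} of a finite extension $k'/k$ is the least power $q$ of $p$ with $k'^q\subset k$. It is at most the degree, and it is submultiplicative in towers.

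\begin{lemma}\label{lem:exponent}
Let $(X,\Delta)$ be as in Section~\ref{sec:lc}, and let $P$ be a prime divisor over $X$ with log discrepancy zero. Then the exponent of $k_{P^\nu}/k$ is bounded in terms of $I$.
\end{lemma}
\begin{proof}
Take a good model $(Z,B)$. The divisor $NB$ is integral. Suppose that $P=E_w$ for a chain, so that $k_P=\kappa(z_w)$. A regular surface pair has no lc center at a closed point where the boundary has multiplicity at most one. Hence $\mult_{z_0}B>1$. For the same reason, each $z_i$ off the strict transform of $B$ lies on two exceptional curves, and then $\kappa(z_i)=\kappa(z_{i-1})$. For the points on the strict transform, the multiplicities $\mu_i$ of $\Supp B$ satisfy $\mu_i[\kappa(z_i):\kappa(z_{i-1})]\le\mu_{i-1}$. Thus $[k_P:\kappa(z_0)]\le c$.

It remains to treat the fields $k_{D_j^\nu}$, and the fields $\kappa(z)$ with $\mult_zB>1$.

\smallskip\noindent\textbf{Type I.}
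Let $C\subset Z'$ be either $D_j\subset Z$ or the exceptional curve on the blow-up of $z$. By \eqref{eq:I} and \eqref{eq:genus}, we have $0<-K_{Z'}\cdot C\le c'e$ with $c'=9N(N+1)$. Geometric reducedness is a birational property. So Theorem~\ref{thm:known}(3) gives $l$ with $p^l\le4$ such that $(Z')_l$ is geometrically reduced over $k'=k^{1/p^l}$.

Let $C'$ be the normalization of the curve over $C$ in $(Z')_l$. The degree over $k'$ of the pullback of $-K_{Z'}$ to $C'$ is positive and at most $-K_{Z'}\cdot C/e$. Hence $[k_{C'}:k']\le c'$. Since $k_{C^\nu}\subset k_{C'}$, its exponent over $k$ is at most $4c'$.

\smallskip\noindent\textbf{Type II.}
A horizontal $D_j$ has degree at most $2N$ over $T$. So each $a\in k_{D_j^\nu}$ satisfies $a^q\in K(T)\cap\bar k=k$ for a power $q\le2N$ of $p$. This applies in particular to $k_\Gamma$.

If $F_t\subset\Supp B$, then $F_t\cdot\Gamma\le2Nd_\Gamma$ by \eqref{eq:II}. So $\kappa(t)$ lies in an extension of $k_\Gamma$ of degree at most $2N$. Also $[k_{F_t^\nu}:\kappa(t)]\le2$. Finally, $z$ lies on such a fiber by Lemma~\ref{lem:model}(b). It is either the singular point of $F_t$ or a point of $F_t\cap\Supp B_h$, and so $[\kappa(z):\kappa(t)]\le2N$.
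\end{proof}

\begin{lemma}\label{lem:aut}
Let $(C,B)$ be a $K$-trivial klt curve pair, and let $\sigma$ be a global generator of $\omega_C^{\otimes N}(NB)$. Then every $k$-automorphism $g$ of $(C,B)$ fixes $\sigma^{\otimes n}$, where $n=(2N)!$.
\end{lemma}
\begin{proof}
The automorphism is $k_C$-linear, so we may assume $k_C=k$. We have $g^*\sigma=\chi\sigma$ with $\chi\in k^\times$. If $C$ is smooth of genus one, then $\chi^{12}=1$. Otherwise $C_\infty\simeq\PP^1$.

Suppose first that $g$ has finite order $m>1$ prime to $p$. It fixes two closed points and acts freely on the others. Let $d$ be the sum of the degrees of the fixed points. The tame Riemann--Hurwitz formula shows that the quotient has canonical degree $-2$, and that
\[
\deg K_C=-2m+(m-1)d.
\]
If $\deg K_C=0$, then $m-1$ divides $2$. If $\deg K_C=-2$, then $d=2$. Since the pair is klt, $B$ then contains a free orbit. In both cases $m\le2N$.

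In general $g$ fixes a closed point $x$. It acts linearly on $H^0(C,\cO_C(lx))$, where $lx$ is very ample. Some power $g'=g^{p^j}$ is diagonalizable over $k$, because $k$ is separably closed. If $g'$ had infinite order, the Zariski closure of $\langle g'\rangle$ would contain a nontrivial split torus acting faithfully on $(C,B)$. This torus would have elements of arbitrarily large finite order prime to $p$, contrary to the bound above. So $g'$ has order $m\le2N$. Then $\chi^{mp^j}=1$, and hence $\chi^m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}
Let $(X,\Delta)$ be slc. Add the conductor to the boundary of each component of the normalization, and take dlt modifications $(Y_i,B_i)$. Put $k_i=k_{Y_i}$ and $S_i=\lfloor B_i\rfloor$. All canonical sheaves below are dualizing sheaves over $k$. By Proposition~\ref{prop:lc}, we can choose a global generator $s_i$ of $\omega_{Y_i}^{[N]}(NB_i)$.

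We recall the local structure of dlt surface pairs \cite[Theorems~2.31 and~3.36]{Kol13}. Each component $C$ of $S_i$ is regular. The residue $\sigma_C$ of $s_i$ is a rational section of $\omega_C^{\otimes N}$ with divisor $-NB_C$, where $B_C$ is the different. The points of coefficient one in $B_C$ are the points where $C$ meets another component of $S_i$. These are normal crossings, and we call them \emph{corners}. The other coefficients are less than one.

A corner on $C$ has degree at most two over $k_C$. So Lemma~\ref{lem:exponent} gives an integer $q=q(I)$ such that $a^q\in k_i$ whenever $a$ lies in $k_C$, or in the residue field of a corner of $S_i$.

\smallskip\noindent\textbf{Step 1: Descent.}
Let $\xi$ be a generic point of the double locus of $X$. The conductor has over $\xi$ a reduced quadratic $\kappa(\xi)$-algebra $A$. The ring $\cO_{X,\xi}$ consists of the functions on the normalization whose image in $A$ lies in $\kappa(\xi)$. The sheaf $\omega_X$ is invertible at $\xi$, and its pullback is the canonical sheaf twisted by the conductor.

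If $A$ is \'etale, its involution gives an isomorphism $\tau\colon C\to C'$ between components of $\coprod S_i$, possibly with $C=C'$. The residue of a local generator of $\omega_X$ is $\tau$-anti-invariant; see \cite[Proposition~5.8]{Kol13} and \cite{Pos23}. Thus a generator of even weight descends at $\xi$ exactly when its residue is $\tau$-invariant. Since $K_X+\Delta$ is $\QQ$-Cartier, it follows that $\tau^*B_{C'}=B_C$. If $A$ is inseparable, then $p=2$ and the square of every generator descends.

As $X$ is $S_2$, it suffices to find generators of one bounded weight on the $Y_i$ whose residues match under all $\tau$, and then to square them. We treat separately each class of surfaces $Y_i$ connected by the maps $\tau$, and we may assume that the $S_i$ are nonzero.

\smallskip\noindent\textbf{Step 2: Connectedness.}
We claim that $S_i$ has at most two connected components. If there are two, they contain curves $C_1$ and $C_2$, respectively, with an isomorphism $\lambda\colon C_1\to C_2$ such that $\lambda^*\sigma_{C_2}=\sigma_{C_1}$.

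Run a $(K_{Y_i}+B_i-S_i)$-MMP. Each contracted curve has positive intersection with the image of $S_i$. By the connectedness theorem for birational contractions \cite[Theorem~5.2]{Tan18}, the number of connected components of this image does not change. We end with a Mori fiber space on which the image is relatively ample.

If the image is disconnected, the base is a curve and the image consists of two disjoint sections. On the generic fiber the pair is $(\PP^1,0+\infty)$, and $s_i=(dx/x)^{\otimes N}\otimes\theta$ for a rational pluricanonical form $\theta$ on the base. Both residues equal $\theta$, because $N$ is even. This proves the claim.

\smallskip\noindent\textbf{Step 3: A class with a corner.}
The maps $\tau$ and $\lambda$ preserve differents, so they preserve corners. Hence every component of every $S_i$ in the class contains a corner. At a corner $x$, the iterated residue of $s_i$ is a nonzero element of $\omega_{\kappa(x)/k}^{\otimes N}$, independent of the order of the two branches.

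If $C$ contains two corners, then $(C,B_C)\simeq(\PP^1_{k_C},0+\infty)$, and the two residue fields and residues agree. By Step 2, all corners in the class have the same residue field $\kappa\subset\bar k$. Moreover, $s_i$ has the same residue $\rho_i$ at all corners of $S_i$.

Fix a nonzero $\rho\in\omega_{\kappa/k}^{\otimes N}$ and write $\rho_i=a_i\rho$. Since $a_i^q\in k_i$, the section $a_i^{-q}s_i^{\otimes q}$ is a generator on $Y_i$. Its residue at every corner is $\rho^{\otimes q}$. Along curves identified by $\tau$, the residues of these generators differ by a constant. Evaluating at a corner shows that the constant is one.

\smallskip\noindent\textbf{Step 4: A class without corners.}
Each $S_i$ is now one curve, or two curves related by $\lambda$. All pairs $(C,B_C)$ in the class are klt and isomorphic to a fixed one, $(C_0,B_{C_0})$. Transport $\sigma_{C_0}^{\otimes n}$ to a form $\rho_C$ on each $C$. By Lemma~\ref{lem:aut}, $\rho_C$ does not depend on the chosen isomorphism. So the $\rho_C$ match under all $\tau$ and $\lambda$.

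For $C\subset S_i$, write $\sigma_C^{\otimes n}=a_i\rho_C$. By Step 2, $a_i\in k_C^\times$ depends only on $i$. The generators $a_i^{-q}s_i^{\otimes nq}$ have the matching residues $\rho_C^{\otimes q}$.

\smallskip
In all cases we obtain $2Nnq(K_X+\Delta)\sim0$. \qed

\section{Regular surfaces with nontrivial Albanese morphism}\label{sec:B}
\begin{proposition}\label{prop:B}
In Case \textup{(B)}, the order of $K_X$ is not divisible by $6$.
\end{proposition}
\begin{proof}
By \cite[Proposition~4.1 and Lemma~2.25]{CWZ}, we have $X=(E\times C)/G$. Here $E$ is an elliptic curve, the finite subgroup scheme $G\subset E$ acts diagonally, and $X\to E/G$ is the Albanese fibration. Dividing by the kernel, we may assume that $G$ acts faithfully on $C$.

Let $\kappa$ be the separable closure of $K(E/G)$, and let $V$ be the base change to $\kappa$ of the generic fiber. It is a regular curve with $k_V=\kappa$ and $K_V\sim0$. As $G$ is commutative, it acts on $V$, and $V_{\bar\kappa}\simeq C_{\bar\kappa}$ equivariantly. Thus $H^0(C,\cO_C)=k$ and $\omega_C\simeq\cO_C$. Since $X$ is not smooth, neither is $V$.

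By \cite[Lemma~7.1]{CWZ}, the order of $K_X$ is the order of the character of $G$ on $H^0(\omega_{E\times C})$. Suppose that it is divisible by $6$. Then the Cartier dual of $G$ has $\mathbb Z/6$ as a quotient, so $G$ contains $\mu_p\times\mu_n$, where $\{p,n\}=\{2,3\}$. Let $g$ generate $\mu_n(k)$. The action of $\mu_p$ gives a nonzero $g$-invariant vector field $\theta$ on $V$.

We claim that $V$ is geometrically reduced. By \eqref{eq:fol}, $\fC_V$ has degree $2/(p-1)<n$ over $\kappa^{1/p}$. The forms $da$ with $a\in\kappa^{1/p}$ are $g$-invariant. If $V$ were geometrically non-reduced, \S\ref{sec:diff} would give a nonconstant $g$-invariant function on $V_1$ of degree less than $n$. This is impossible, because $g$ has order $n$.

Hence $V_{\bar\kappa}$ is an integral, singular, unibranch curve of arithmetic genus one, that is, a cuspidal cubic. Choose a coordinate $t$ on its normalization such that the cusp is $t=0$ and $g^*t=\zeta t$. The local ring at the cusp is a localization of $\bar\kappa[t^p,t^n]$.

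Write $\theta=R\,t\partial_t$. Invariance and regularity away from the cusp give $R\in\bar\kappa[t^{-n}]$. As $\theta(t^n)=nRt^n$ is regular at the cusp, we get $R=c_0t^{-n}+c_1$. If $c_0=0$, the zero scheme of $\theta$ at the cusp is defined by $t^n$ and has length $n$. But this scheme is defined over $\kappa$, and the non-smooth point of the regular curve $V$ has degree divisible by $p$. Therefore $c_0\ne0$.

So $\mu_p$ acts freely near the cusp, and the quotient is smooth there, with local parameter $t^p$. Over this neighborhood $(E\times C)_{\bar\kappa}/\mu_p$ is an $E$-torsor, hence smooth. Elsewhere it is a free quotient of a smooth scheme, hence also smooth. It is faithfully flat over $X_{\bar\kappa}$, so $X$ is smooth. This is a contradiction.
\end{proof}

\section{Regular surfaces with trivial Albanese variety}\label{sec:C}
\begin{proposition}\label{prop:C}
In Case \textup{(C)} with $p=2$, every numerically trivial line bundle $L$ on $X$ satisfies $2L\sim0$.
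\end{proposition}

Throughout this section we assume that $2L\not\sim0$, and we derive a contradiction.

Put $k_1=k^{1/2}$, $K=K(X)$ and $K_1=K(X_1)\subset K^{1/2}$. Let $\phi\colon X_1\to X$ be the natural morphism, so that $\phi^*K_X\sim K_{X_1}+\fC_X$ with $\fC_X>0$. Let $\mu\colon S\to X_1$ be the minimal resolution. An MMP gives
\[
X\xleftarrow{\ \phi\ }X_1\xleftarrow{\ \mu\ }S\xrightarrow{\ \epsilon\ }Z\xrightarrow{\ g\ }T,
\]
where $g$ is a Mori fiber space over $k_1$. The bundle $M=\mu^*\phi^*L$ descends to $Z$, and also to $T$ if $T$ is a curve. We denote all its descents and pullbacks by $M$.

\begin{lemma}\label{lem:survive}
Let $V$ be a normal finite cover of $Z$, or of the curve $T$, with $K(V)\subset K^{1/2}$. Then $M$ is nontrivial on $V$.
\end{lemma}
\begin{proof}
The normalization of $S$ in $K^{1/2}$ maps to $V$. It also maps birationally to the source $X^{1/2}$ of the Frobenius of $X$. If $M$ were trivial on $V$, the projection formula would show that the Frobenius pullback $2L$ is trivial.
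\end{proof}

Call a nef divisor $N$ on $S$ \emph{admissible} if $\fC_X\sim\mu_*N+E_1$ for an effective integral divisor $E_1$. The zero divisor is admissible. For admissible $N$, pull back the Cartier divisor $K_{X_1}+\mu_*N+E_1$ to get
\begin{equation}\label{eq:adm}
K_S+N+E\equiv0,\qquad E\text{ integral},\quad\mu_*E=E_1.
\end{equation}
Since $K_S+N$ is $\mu$-nef, the negativity lemma gives $E\ge0$. By \eqref{eq:wedge}, we have the following criterion:
\begin{itemize}
\item[$(*)$] A nef divisor $N$ is admissible if some map $\cO_S(N)\to\Omega_S$ has nonzero image in $\Omega_{K_1/K}$.
\end{itemize}

\subsection{The del Pezzo case}
Assume that $T$ is a point. Put $A=-K_Z$, and use the same letter for its pullbacks.

\begin{lemma}\label{lem:form}
Let $V\to Z$ be a finite purely inseparable normal cover with $-K_V$ ample. If $M$ is nontrivial on $V$, there is $u\in K(V)\setminus K(V)^2$ such that $N_u+2K_V$ is nef.
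\end{lemma}
\begin{proof}
The surface $V$ is $\QQ$-factorial of Picard number one. Since $H^0(M)=H^2(M)=0$, we have $\chi(\cO_V)=\chi(M)\le0$. So $H^1(\cO_V)$ and its dual $H^1(\cO_V(K_V))$ are nonzero. By Serre duality and Serre vanishing, there is $D=2^jK_V$ with $j\ge0$ such that $H^1(\cO_V(D))\ne0$ and $H^1(\cO_V(2D))=0$.

Take a \v Cech cocycle $(f_{ab})$ representing a nonzero class, and write $f_{ab}^2=u_a-u_b$ with $u_a$ local sections of $\cO_V(2D)$. The form $du_a$ is independent of $a$. It is nonzero, since otherwise the square roots of the $u_a$ would split the cocycle. Let $u$ be one of the $u_a$. If $t$ is a local equation of $D$, then $t^2du=d(t^2u_a)$ is regular. Thus $N_u\ge-2D$.
\end{proof}

Apply the lemma to $Z$. We get $u\in K_1$ with $N_u-2A$ nef. If $u\notin K$, then $\epsilon^*N_u$ is admissible by $(*)$. Pushing \eqref{eq:adm} forward shows that $A-N_u$ is pseudo-effective, which is false. Hence $u\in K$.

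Let $V$ be the normalization of $Z$ in $K_1(\sqrt u)\subset K^{1/2}$. By \eqref{eq:double}, $-K_V-2A$ is nef. By Lemma~\ref{lem:survive}, we may apply Lemma~\ref{lem:form} again, to $V$. We obtain a double cover $V'$ with $-K_{V'}-4A$ nef.

Let $W$ be the minimal resolution of $V'_\infty$, formed over $k_{V'}$. By \eqref{eq:bc}, $-K_W-4A$ is pseudo-effective. So the smooth surface $W$ is $\PP^2$ or has a ruling. A general line or fiber $C$ satisfies $-K_W\cdot C\le3$. But $A$ is a big Cartier divisor, so $A\cdot C\ge1$. This is a contradiction.

\subsection{The ruled case}
Assume that $T$ is a curve, put $f=g\circ\epsilon$, and take degrees over $k_1$. As in the proof of \cite[Proposition~5.4]{CWZ}, triviality of the Albanese variety implies that $T$ has geometric genus zero. Lemmas~\ref{lem:survive} and~\ref{lem:curves} give $\deg K_T\ge0$. In particular $T$ is not smooth.

Choose a divisor $D$ on $T$ of maximal degree $v\ge0$ such that $f^*D$ is admissible. The maximum exists, as one sees by intersecting \eqref{eq:adm} with an ample divisor. Let $E$ be as in \eqref{eq:adm}. It has degree two over $T$.

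\smallskip\noindent\textbf{Step 1.}
\emph{We have $v=0$, and there is a regular curve $T'$, finite and purely inseparable over $T$, with $K(T')\subset K^{1/2}$ and $\deg K_{T'}=0$.}

Suppose first that $E$ has a horizontal component $\Gamma$ of coefficient one, and let $m\le2$ be its degree over $T$. Then
\[
\deg K_{\Gamma^\nu}\le(K_S+\Gamma)\cdot\Gamma\le-mv.
\]
If $\Gamma\to T$ is separable, Riemann--Hurwitz gives $v=\deg K_T=0$, and we take $T'=T$. Otherwise $K(\Gamma)=K(T)(\sqrt u)$ with $u\in K(T)$. If $u\in K$, then $\deg K_{\Gamma^\nu}\ge0$ by Lemmas~\ref{lem:survive} and~\ref{lem:curves}, and we take $T'=\Gamma^\nu$. If $u\notin K$, then \eqref{eq:double} gives
\[
\deg N_u=2\deg K_T-\deg K_{\Gamma^\nu}\ge2\deg K_T+2v\ge0.
\]
By $(*)$, $f^*N_u$ is admissible, so $\deg N_u\le v$. Again $v=\deg K_T=0$, and we take $T'=T$.

It remains to treat the case where the horizontal part of $E$ is $2\Gamma$, with $\Gamma\simeq T$. Since $M|_\Gamma$ is nontrivial, $C=\mu(\Gamma)$ is a curve. If its image $C_0\subset X$ had negative self-intersection, then $\deg K_{C_0^\nu}<0$, and $L$ would be trivial on $C_0^\nu$, hence on $\Gamma$. So $C^2\ge0$.

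By the negativity lemma, $\mu^*(K_{X_1}+C)-(K_S+\Gamma)$ and $\mu^*\mu_*f^*D-f^*D$ are effective and exceptional. Therefore
\[
0\le\deg K_T\le(K_{X_1}+C)\cdot C\le-C^2-\mu_*f^*D\cdot C\le-v,
\]
and we take $T'=T$.

\smallskip\noindent\textbf{Step 2.}
\emph{The curve $T_1$ is a projective line over $k_2=k_1^{1/2}$.}

We have $k_{T'}=k_1$, because $k_1$ is algebraically closed in $K^{1/2}$. The curve $T'$ has geometric genus zero, so it is not smooth. By \eqref{eq:fol}, $T'_1$ is a regular conic over $k_2$, and $\fC_{T'}$ has degree two over $k_2$.

If this conic is not smooth, it has an equation $ax^2+by^2+z^2=0$ with $a\in k_2\setminus k_1$. Then $da=(y/x)^2db$ vanishes on the divisor $y^2=0$, of degree four. This contradicts \eqref{eq:wedge}. So $T'_1\simeq\PP^1_{k_2}$, and L\"uroth's theorem gives $T_1\simeq\PP^1_{k_2}$.

\smallskip\noindent\textbf{Step 3.}
\emph{We have $v>0$.}

Squaring identifies $T_1$ with the curve $P\simeq\PP^1_{k_1}$ whose function field is $K(T)^2k_1$. It identifies $\sH_T$ with the image $\sH$ of $\Omega_P$ in $\Omega_{K(P)/K(T)^2}$. This bundle has positive degree, because $T$ is not smooth. It is generically spanned by the $da$ with $a\in k_1$. Hence
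\[
\sH\simeq\cO_P^{\oplus s}\oplus\bigoplus_i\cO_P(n_i),\qquad n_i>0,\quad s<\operatorname{rank}\sH\le\dim_{k_1}\Omega_{k_1}.
\]

The $s$-dimensional $k_1$-vector space $H^0(P,\sH^\vee)$ consists of the derivations of $\cO_P$ that kill $K(T)^2$. It is closed under brackets and squares, and it acts on $H^0(P,\cO_P)=k_1$. By Jacobson's correspondence, its field of constants in $k_1$ has index at most $2^s<[k_1:k]$. Choose a constant $a\in k_1\setminus k$. Every map $\sH\to\cO_P$ kills $da$, so $da$ lies in $\bigoplus\cO_P(n_i)$.

Let $h\colon T\to P$ be the natural morphism. The map $h^*\Omega_P\to\Omega_T$ kills the differentials of $K(T)^2$, so it factors through $h^*\sH$. Since $a\notin K$, the image of $da$ in $\Omega_{K_1/K}$ is nonzero. Thus one of the maps $f^*h^*\cO_P(n_i)\to\Omega_S$ has nonzero image there. By $(*)$, we get $v\ge\deg h^*\cO_P(n_i)>0$.

This contradicts Step 1 and proves Proposition~\ref{prop:C}. \qed

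\section{Examples}\label{sec:examples}
The theorem of \cite{CWZ} and Propositions~\ref{prop:B} and~\ref{prop:C} show that only the orders listed in Theorem~\ref{thm:orders} can occur. Several of them are realized in \cite[Examples~7.4--7.8]{CWZ}: the orders $3,4$ for $p=2$ and $2,3$ for $p=3$ in Case (B), and the orders $1,5$ for $p=5$ in Case (C). We construct the others.

Let $C$ be the curve
\[
\Bigl\{\sum a_ix_i^3=0\Bigr\}\subset\PP^2\quad(p=3),\qquad
\Bigl\{\sum a_ix_i^2=\sum b_ix_i^2=0\Bigr\}\subset\PP^3\quad(p=2).
\]
Let $C'$ be a second copy with new coefficients. We take all coefficients to be independent variables, and let $k$ be the field they generate over $\overline{\mathbb F}_p$.

The curves $C,C'$ and the surface $C\times C'$ are regular. Indeed, each is the generic fiber of a family whose total space is a vector bundle over a projective space or over a product of two. They have field of constants $k$ and trivial canonical sheaf. The scheme $(C_{\bar k})_{\rm red}$ is a line, and $e(C)$ is $3$ for $p=3$ and $4$ for $p=2$.

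Let $\mu_p$ act on $C$ with weights $(1,0,0)$ or $(1,0,0,0)$, and on $C'$ with weights $(0,1,2)$ or $(0,0,1,1)$. The action on $C'$ is free, because $C'$ misses the projectivized eigenspaces. The equations are invariant, so the character on the canonical form is the sum of the weights. It is $1$ for $C$ and $0$ for $C'$, modulo $p$.

\begin{example}[Case (C), $p=2,3$]
Put $X=(C\times C')/\mu_p$. It is regular by flat descent, and $\ord(K_X)=p$ by \cite[Lemma~7.1]{CWZ}. It is geometrically non-reduced, since $p\,e(X)\ge e(C\times C')>p$. Its Albanese variety is trivial, since $\PP^1\times\PP^1$ surjects onto $X_{\bar k}$. The surface $C\times C'$ itself lies in Case (C) and has order one.
\end{example}

\begin{example}[Case (B)]
Let $E$ be the base change to $k$ of an ordinary elliptic curve over $\overline{\mathbb F}_p$. Then $C\times E$ lies in Case (B) and has order one. For $p=2$, put $X=(C\times E)/\mu_2$, where $\mu_2\subset E$ acts by translations. As above, $X$ is regular, $e(X)\ge2$, and $\ord(K_X)=2$. It maps onto $E/\mu_2$, so it lies in Case (B).
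\end{example}

This completes the proof of Theorem~\ref{thm:orders}.

\end{document}
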